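\documentclass{llncs}

\usepackage{amsmath,amssymb,proof}

\newcommand{\Lw}{\mathbf{L}^{\!+}_{\omega}}
\newcommand{\Lv}{\mathbf{L}^{\!+}_{\omega}(\vee)}
\newcommand{\ACT}{\mathbf{ACT}^{+}}
\newcommand{\Trop}{\mathbf{Trop}}
\newcommand{\BS}{\mathop{\backslash}}
\newcommand{\SL}{\mathop{/}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\cl}{\mathop{\mathrm{cl}}}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\qin}{q_{\mathrm{in}}}
\newcommand{\qout}{q_{\mathrm{out}}}
\newcommand{\sacc}{s_{\mathrm{acc}}}

\begin{document}

\title{The Lambek Calculus with Iteration and Structural Rules: A Dichotomy}
\author{Claude}
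\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Kuznetsov proved that the Lambek calculus with positive iteration and an
$\omega$-rule is $\Pi_1^0$-complete, and therefore stronger than its variant
with finite derivations. We determine which structural rules preserve this
phenomenon. With additive disjunction the answer is a dichotomy, valid for
every set of analytic rules. If one of the rules fails in the max-plus
semiring, then iteration becomes a finite disjunction and the two variants
coincide. Otherwise the infinitary variant is $\Pi_1^0$-hard and the inductive
one is undecidable. In the original, purely multiplicative language we extend
the $\Pi_1^0$ lower bound from the calculus itself to every logic between it
and its extension by a knotted rule $x^k \le x^m$, where $k<m$ and $m \ge 3$.
Finally, we show that disjunction cannot be removed from the dichotomy: the
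multiplicative calculus with exchange and contraction is decidable.
\end{abstract}

\section{The Two Variants and Their Structural Extensions}\label{S:defs}

The Lambek calculus~\cite{Lambek58} is the logic of residuated semigroups. Its
types are built from variables by the product $\cdot$ and the divisions $\BS$
and $\SL$. Its sequents are $\Pi \to A$, where $\Pi$ is a non-empty sequence of
types (Lambek's restriction). The axioms are $A \to A$, and the rules are
$$
\infer{\Pi \to A \BS B}{A, \Pi \to B}\qquad
\infer{\Gamma, \Pi, A \BS B, \Delta \to C}{\Pi \to A & \Gamma, B, \Delta \to C}\qquad
\infer{\Gamma, \Delta \to A \cdot B}{\Gamma \to A & \Delta \to B}\qquad
\infer{\Gamma, A \cdot B, \Delta \to C}{\Gamma, A, B, \Delta \to C}
$$
together with the mirror images of the first two, for $\SL$, and cut. The
infinitary calculus $\Lw$ adds positive iteration:
$$
\infer[(n \ge 1)]{\Pi_1, \dots, \Pi_n \to A^+}{\Pi_1 \to A & \ldots & \Pi_n \to A}
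\qquad
\infer{\Gamma, A^+, \Delta \to C}{(\Gamma, A^n, \Delta \to C)_{n \ge 1}}
$$
The calculus $\Lv$ also has additive disjunction:
$$
\infer{\Gamma, A_1 \vee A_2, \Delta \to C}{\Gamma, A_1, \Delta \to C & \Gamma, A_2, \Delta \to C}
\qquad
\infer{\Pi \to A_1 \vee A_2}{\Pi \to A_i}
$$
It admits cut elimination and is thus conservative over
$\Lw$~\cite{Palka07,K17}. We let $\cdot$ bind more tightly than $\vee$.

The second, inductive variant is $\ACT$, the positive version of Pratt's action
logic~\cite{Pratt91,K17}. It is obtained from $\Lv$ by replacing the rules for
iteration with
$$
A \to A^+ \qquad\quad A^+, A^+ \to A^+ \qquad\quad
\infer{A^+ \to C}{A \to C & C, C \to C}
$$
All of these are derivable in $\Lv$. By~\cite[Lemma~1]{K17}, the rule
$$
\infer[(\mathrm{ind})]{A^+ \to C}{A \to C & C, A \to C}
$$
is admissible in $\ACT$. By symmetry, so is its mirror image.

Buszkowski~\cite{Buszkowski07} and Palka~\cite{Palka07} proved that infinitary
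action logic is $\Pi_1^0$-complete. Kuznetsov~\cite{K17} proved the same for
$\Lw$, which has no additive connectives, and concluded that the $\omega$-rule
cannot be replaced by finite derivations. Later he removed Lambek's
restriction~\cite{K21star}, proved that inductive action logic is
$\Sigma_1^0$-complete~\cite{K21act}, and obtained both bounds for commutative
action logic~\cite{K23comm}. The commutative and the non-commutative case are
handled by different encodings. The proof theory of infinitary action logic
with arbitrary analytic structural rules was developed by Fussner, Santschi and
Sierra Miranda~\cite{FSS25}. Here we study the complexity of such extensions.

A {\em structural rule} is given by non-empty words $w_0, w_1, \dots, w_r$
($r \ge 1$) such that every variable of $w_1, \dots, w_r$ occurs in $w_0$. It is
written $w_0 \le w_1 \vee \dots \vee w_r$, and its instances are
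$$
\infer{\Gamma, w_0(\Pi_1, \Pi_2, \ldots), \Delta \to C}
{\Gamma, w_1(\Pi_1, \Pi_2, \ldots), \Delta \to C & \ldots & \Gamma, w_r(\Pi_1, \Pi_2, \ldots), \Delta \to C}
$$
where the $\Pi_i$ are non-empty sequences substituted for the variables. Up to
Lambek's restriction, the analytic rules of~\cite{FSS25} are those in which
$w_0$ has no repeated variables. Examples of structural rules are exchange
$xy \le yx$, contraction $x \le x^2$, weakening $xy \le x$ and $xy \le y$, and
the knotted rules $x^k \le x^m$~\cite{HOS94}.

Assign positive integer weights to the variables, and let the weight of a word
be the sum of the weights of its letters. We call a rule {\em tropical} if,
under every assignment, one of $w_1, \dots, w_r$ weighs at least as much as
$w_0$. In other words, the rule holds in the semiring $(\NN, \max, +)$. The set
$\Trop$ of tropical rules is decidable by linear programming. It contains
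exchange, contraction and, for instance, $xy \le x^2 \vee y^2$.

\begin{theorem}\label{Th:main}
Let $R$ be any set of structural rules.
\begin{enumerate}
\item If $R \not\subseteq \Trop$, then for some $N$ every type $A^+$ is
equivalent to $A \vee A^2 \vee \dots \vee A^N$ in $\ACT + R$. The calculi
$\ACT + R$ and $\Lv + R$ derive the same sequents.
\item If $R \subseteq \Trop$, then $\Lv + R$ is $\Pi_1^0$-hard and strictly
stronger than $\ACT + R$. The latter is undecidable, and it is
$\Sigma_1^0$-complete if $R$ is recursively enumerable (r.e.).
\end{enumerate}
\end{theorem}

So, for r.e.\ $R$, the infinitary calculus is r.e.\ exactly when iteration is a
finite disjunction. As far as we know, the only cases of part~2 treated earlier
are the empty set of rules and exchange alone. Many structural extensions are
undecidable even without iteration~\cite{CH16,GS22}, but those logics are r.e.
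Part~2 also covers exchange together with contraction, where the calculus
without iteration is decidable~\cite{KO91}.

\begin{proof}[of part 1]
Take weights under which $w_0$ is heavier than every other $w_i$, and let its
weight be $N+1$. Substitute $A^n$ for each variable of weight $n$. This gives
$A^{N+1} \to E$, where $E = A \vee \dots \vee A^N$. Hence $A^n \to E$ for all
$n$, so $E, E \to E$ and $A^+ \to E$. Clearly $E \to A^+$. The conclusion of the
$\omega$-rule now follows from its first $N$ premises by cut. \qed
\end{proof}

Part~2 is proved in Sections~\ref{S:machines}--\ref{S:ind}. In
Section~\ref{S:pure} we return to the language without disjunction, strengthen
the lower bound of~\cite{K17} (Theorem~\ref{Th:pure}), and show that the
dichotomy fails there (Theorem~\ref{Th:dec}).

\section{Counter Machines with Convex Invariants}\label{S:machines}

Structural rules damage the usual simulation of counter machines. Contraction
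lets a counter lose value, and $xy \le x^2 \vee y^2$ lets two configurations be
averaged. We construct machines that withstand both kinds of error. The
construction combines two known ideas. One is to restart a simulation on a
growing budget, as is done for lossy counter machines~\cite{Mayr03}. The other
is to put a run in convex position by a quadratic function of
time~\cite{Monniaux19,Monniaux26}.

We identify elements of a finite set $C$ with the unit vectors of $\NN^C$. A
vector $v \in \NN^C$ is {\em dominated} by $v_1, \dots, v_k \in \NN^C$ if the
support of each $v_l$ is contained in that of $v$, and
$v \le \sum \lambda_l v_l$ for some $\lambda_l > 0$ with $\sum \lambda_l = 1$. A
subset of $\NN^C$ is {\em convex} if it contains every vector dominated by some
of its elements. Two facts follow directly from the definition.
\begin{description}
\item[(C1)] Convexity is preserved by intersections and by the maps
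$Y \mapsto \{ v \mid v+u \in Y \}$. The sets $\{ v \mid v(c) = 0 \}$ are convex.
\item[(C2)] If $v$ is dominated by $v_1, \dots, v_k$ and all $v_l(c) \le 1$, then
all $v_l(c) = v(c)$. In particular, every set of 0--1 vectors is convex.
\end{description}

A {\em counter machine} has finitely many states, counters and transitions
$(q, o, q')$. The operation $o$ is a skip, an increment $c{+}$, a decrement
$c{-}$ (enabled if $c>0$), or a test $c?$ (enabled if $c=0$). An {\em invariant}
is a family of sets $S_q$ such that $v' \in S_{q'}$ whenever $v \in S_q$ and a
transition leads from $(q,v)$ to $(q',v')$.

Throughout, $\Mf$ is a deterministic machine with two counters $a$ and $b$,
started in a state $s_0$ with $a=b=0$. It {\em halts} if it reaches a
configuration with no enabled transition. It {\em accepts} if it reaches a
designated state $\sacc$, whose only outgoing transition is a skip loop. Thus an
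accepting machine does not halt. Non-halting is $\Pi_1^0$-complete.

From $\Mf$ we compute a non-deterministic machine $\Gc$ with counters
$a,b,y,t_0,t_1,f$. Here $y$ is the budget, $t_0$ and $t_1$ form a clock, and $f$
is the output. We first describe $\Gc$ by macros. In the table, $s$ ranges over
the states of $\Mf$, $i,e \in \{0,1\}$, and $j = 1-i$.
$$
\begin{array}{l@{\quad}l@{\qquad}l}
\text{M1} & \res_0 \rightsquigarrow (s_0,0,0) & a?,\ b?,\ t_0?,\ t_1? \\
\text{M2} & (s,i,0) \rightsquigarrow (s,i,0) & y{-},\ t_i{-},\ t_j{+} \\
\text{M3} & (s,i,0) \rightsquigarrow (s,j,1) & t_i?,\ y{-},\ t_j{+} \\
\text{M4} & (s,i,1) \rightsquigarrow (s',i,0) & o, \text{ for each transition $(s,o,s')$ of $\Mf$, with} \\
 & & \text{$y{-}$ added to increments and $y{+}$ to decrements} \\
\text{M5} & (s,i,e) \rightsquigarrow \res_i & y?,\ y{+} \\
\text{M6} & (\sacc,i,e) \rightsquigarrow \res_i & y{+} \\
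\text{M7} & \res_i \rightsquigarrow \res_i & a{-},\ y{+} \quad\text{or}\quad b{-},\ y{+} \quad\text{or}\quad t_j{-},\ t_i{+},\ y{+} \\
\text{M8} & \res_i \rightsquigarrow \res_j & t_j?,\ t_i{-},\ y{+} \\
\text{M9} & \res_0 \rightsquigarrow \load,\ \ \load \rightsquigarrow \out_i & \text{no operation} \\
 & \load \rightsquigarrow \load & y{-},\ t_i{+} \\
\text{M10} & \out_i \rightsquigarrow \out_i & t_j{-},\ t_i{+},\ f{+} \\
\text{M11} & \out_i \rightsquigarrow \out_j & t_j?,\ t_i{-},\ f{+} \\
\text{M12} & \out_i \rightsquigarrow \out_j & t_j?,\ y{-},\ f{+}
\end{array}
$$
Each macro stands for a path of exactly five transitions through new states. The
path starts with a skip, performs the tests, the decrements and the increments,
in this order, and is padded with skips. So the transition graph has no cycles
of length 1 or 2. Put $\qin = \res_0$ and $\qout = \out_0$.

The index $i$ of a state is its {\em phase}. Define
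$$
T = t_0+t_1, \quad \theta(T) = \tfrac12 T(T+1), \quad
\kappa_i = \theta(T) + t_{1-i}, \quad \Phi_i = y+a+b+\kappa_i .
$$
We call $\kappa_i$ the {\em reading} of the clock in phase $i$. Macros M2 and M3
increase the reading by 1. Their effect on the clock and the phase is reversed
by the third form of M7 and by M8, and likewise by M10 and M11. Consequently
M1--M4, M7 and M8 preserve $\Phi$, while M5 and M6 increase it by 1.

\begin{lemma}\label{Lm:run}
If $\Mf$ does not halt, then for every $n \ge 1$ the machine $\Gc$ has a run of
length at most $35n$ from $(\qin, 0)$ to $(\qout, nf)$.
\end{lemma}

\begin{proof}
A {\em round} leads from $(\res_0, Ky)$ to $(\res_0, (K+1)y)$ as follows. Apply
M1, and then M2--M4 until $y=0$. While $y>0$, one of these is enabled, because
$\Mf$ does not halt. The reading never exceeds $K$, so M2 and M3 are used at
most $K$ times in total, and M4 no more often than M3. Then apply M5, and return
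everything to $y$ by $K$ uses of M7 and M8. A round has at most $3K+2$ macros.

Consider the clock position reached from zero by $n$ uses of M2 and M3. Its
reading is $n$, so its value of $T$ satisfies $\theta(T) \le n < \theta(T+1)$.
Perform $T$ rounds, which takes at most $3\theta(T) \le 3n$ macros. Load this
clock position by $T+2 \le 3n$ uses of M9. Finally, $n$ uses of M10 and M11 empty
the clock and lead to $(\out_0, nf)$. Altogether we use at most $7n$ macros. \qed
\end{proof}

\begin{lemma}\label{Lm:inv}
If $\Mf$ halts, then $\Gc$ has an invariant consisting of convex sets such that
$0 \in S_{\qin}$ and $nf \notin S_{\qout}$ for all large $n$.
\end{lemma}

\begin{proof}
Let $\Mf$ halt after $N$ steps, and put $K = \theta(N+1)+2N+2$. Call a vector
{\em exact} for $(s,i,e)$ if $f=0$, $\Phi_i = K$, $0 \le T-e \le N$, and
$(s,a,b)$ is the configuration of $\Mf$ after $T-e$ steps. Define
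\begin{align*}
S_{(s,i,e)} &= \{ f=0,\ \Phi_i < K \} \cup \{ \text{vectors exact for } (s,i,e) \},\\
S_{\res_i} &= \{ f=0,\ \Phi_i \le K \},\\
S_{\load} &= \{ f=0,\ y+T \le K \},\\
S_{\out_i} &= \{ T \le K,\ f + \kappa_i + (K+1)y \le 2(K+1)^2 \}.
\end{align*}

These sets are invariant under the macros. For M1--M4 this holds because $\Phi$
is preserved and $\Mf$ is deterministic. An exact vector has $a+b \le N$ and
$\kappa_i \le \theta(N+1)+N+1$, so it has $y>0$. There are no exact vectors for
$s = \sacc$. Hence M5 and M6 apply only when $\Phi_i<K$. Macros M7 and M8
preserve $\Phi$. For M9, use $y+T \le \Phi_0$ and
$\theta(K)+K+(K+1)K \le 2(K+1)^2$. Macros M10 and M11 preserve $f+\kappa$ and do
not increase $T$. Finally, M12 increases $f+\kappa$ by $T+1 \le K+1$ and
decreases $y$.

The last three kinds of sets are convex, since they are defined by upper bounds
on functions that are monotone and convex on non-negative reals. Let $v$ be
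dominated by $v_1, \dots, v_k \in S_{(s,i,e)}$, and put
$\bar v = \sum \lambda_l v_l$. Then $v(f)=0$ and
$$
\Phi_i(v) \le \Phi_i(\bar v) \le \textstyle\sum \lambda_l \Phi_i(v_l) \le K .
$$
If $\Phi_i(v)<K$, we are done. Otherwise all three inequalities are equalities.
By the third, all $v_l$ are exact. By the second and the strict convexity of
$\theta$, they have the same $T$, and hence the same $a$ and $b$. By the first,
$v = \bar v$, since $\Phi_i$ is strictly increasing in its five arguments.
Therefore $v$ is exact.

It remains to treat the inner states of a macro from $q$ to $q'$. Before the
first increment we take the set of all $v$ such that $v+u$ lies in $S_q$ and
passes the tests made so far, where $u$ is the sum of the decrements made so
far. After it we take $\{ v \mid v+u \in S_{q'} \}$, where $u$ is the sum of the
remaining increments. These sets are convex by~(C1), and they complete the
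invariant. \qed
\end{proof}

\section{$\Pi_1^0$-hardness of the Infinitary Calculi}\label{S:hard}

We simulate $\Gc$ without any structural rules, and refute the simulating
sequent in a model that satisfies all tropical rules. As in~\cite{K23comm},
iteration supplies the instructions, and as in~\cite{LMSS92}, zero tests are
performed by branching. The idea of checking the context of a local rewriting
step by a disjunction comes from Chvalovsk\'y and Hor\v{c}\'{\i}k~\cite{CH16}.

The {\em letters} are the states of $\Gc$, its counters, and a new letter $d$,
the {\em blank}. A {\em command} $\rho$ rewrites a letter $\ell_\rho$ into a word
$u_\rho$. It has a {\em witness} state $q_\rho$, and it may {\em forbid} a
counter. Each transition $(q,o,q')$ gives two commands, which together undo it.
\begin{enumerate}
\item The first has witness $q'$. It is $c \Rightarrow q$ if $o = c{+}$, and
$d \Rightarrow cq$ if $o = c{-}$. Otherwise it is $d \Rightarrow q$, and it
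forbids $c$ if $o = c?$.
\item The second has witness $q$. It is $q' \Rightarrow \varepsilon$.
\end{enumerate}
We use the letters as variables, along with a variable $p$ and a {\em signal}
$z_\rho$ for each command. Put
$$
W = p \SL p, \qquad O(A) = (W \SL A^+) \cdot A \cdot A, \qquad
A \sqcup B = \bigl( (A \BS (A^+ \cdot B^+)) \SL B \bigr)^+ .
$$
The following are derivable in $\ACT$:
\begin{gather*}
W, W \to W, \qquad O(A) \to W, \qquad O(A) \to W \cdot A, \\
A \to A \sqcup B, \qquad B \to A \sqcup B, \qquad A \sqcup B, A \sqcup B \to A \sqcup B .
\end{gather*}
Thus $O(A)$ is an optional copy of $A$. Define the {\em block} $[\ell]$ of a
letter $\ell$ by
$$
F_\rho = [u_\rho] \vee z_\rho, \quad
I_\rho = (\ell_\rho \cdot W) \BS F_\rho, \quad
[\ell] = W \cdot \ell \cdot O(I_{\rho_1}) \cdot \ldots \cdot O(I_{\rho_k}) \cdot W .
$$
Here $\rho_1, \dots, \rho_k$ are the commands that rewrite $\ell$, the type $[u]$
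is the product of the blocks of the letters of $u$, and $[\varepsilon] = W$. The
recursion is well founded: it defines the blocks of states, then of counters,
and then $[d]$. A block absorbs adjacent copies of $W$. Using none or one of its
optional types, we derive
\begin{equation}\label{Eq:block}
[\ell] \to W \cdot \ell \cdot W, \qquad\qquad
[\ell_\rho] \to [u_\rho] \vee W \cdot z_\rho \cdot W .
\end{equation}

Let $G_0 = W \sqcup d$ and $G_\rho = G_0 \sqcup c_1 \sqcup \dots \sqcup c_k$,
associated to the left, where $c_1, \dots, c_k$ are the counters that $\rho$ does
not forbid. A type $A$ is {\em inert} for $\rho$ if $\ACT$ derives
$A \to G_\rho$. The types $W, [d], [c_1], \dots, [c_k]$ are inert, and inertness
is preserved by product and iteration. Put
\begin{gather*}
H_\rho = G_\rho \cdot z_\rho \cdot G_\rho \cdot q_\rho \cdot G_\rho \ \vee\
G_\rho \cdot q_\rho \cdot G_\rho \cdot z_\rho \cdot G_\rho, \\
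H = G_0 \cdot \qin \cdot G_0 \vee \textstyle\bigvee_\rho H_\rho, \qquad\qquad
X = [f] \cdot [d]^{35} .
\end{gather*}
The sequent associated with $\Mf$ is
\begin{equation}\label{Eq:seq}
[\qout], X^+ \to H .
\end{equation}

\begin{lemma}\label{Lm:undo}
Let $\sigma$ be a run of $\Gc$ from $(q,v)$ to $(q',v')$. Let $\Gamma'$ consist,
in any order, of $[q']$, of $v'(c)$ blocks $[c]$ for each counter $c$, of at
least $|\sigma|$ blocks $[d]$, and of further types that are inert for all
commands of $\sigma$. Then $\ACT$ derives
$$
\Gamma' \to \Gamma^\bullet \vee \textstyle\bigvee_\rho H_\rho ,
$$
where $\rho$ ranges over the commands of $\sigma$, and $\Gamma^\bullet$ is the
product of a sequence $\Gamma$ obtained by rewriting blocks of $\Gamma'$ in
place. This $\Gamma$ consists of $[q]$, the blocks for $v$, the same further
types, copies of $W$, and all but at most $|\sigma|$ of the blocks $[d]$.
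\end{lemma}

\begin{proof}
By induction it suffices to treat one transition. Apply~(\ref{Eq:block}), for its
first command $\rho$, to any block $[\ell_\rho]$, and consider the two disjuncts.
In the case $W \cdot z_\rho \cdot W$, the rest of the sequence consists of $[q']$
and of types inert for $\rho$. Indeed, a forbidden counter has no blocks, because
its test was enabled. Since $[q'] \to W \cdot q' \cdot W$, the sequence derives
$H_\rho$.

In the case $[u_\rho]$, the counter blocks now represent $v$, and both $[q]$ and
$[q']$ are present. Apply~(\ref{Eq:block}) to $[q']$, for the second command
$\rho'$. The disjunct with the signal gives $H_{\rho'}$, with witness $q$. The
other disjunct gives $\Gamma$. \qed
\end{proof}

We say that $\Gamma$ is obtained by {\em undoing} $\sigma$. At each step we may
choose which block of the required letter to rewrite. New counter blocks always
appear in the place of blanks. So does the final block $[q]$, if $\sigma$ begins
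with a skip.

\begin{lemma}\label{Lm:pos}
If $\Mf$ does not halt, then $\ACT$ derives $[\qout], X^n \to H$ for each
$n \ge 1$. Hence $\Lv$ derives~(\ref{Eq:seq}).
\end{lemma}

\begin{proof}
Undo the run from Lemma~\ref{Lm:run}. What remains consists of $[\qin]$, blanks
and copies of $W$, so it derives $G_0 \cdot \qin \cdot G_0$. \qed
\end{proof}

We now define the model. Let $\MM$ be the free commutative monoid generated by
the letters and the signals, written additively. Call $Y \subseteq \MM$
{\em closed} if it is convex and, for all commands $\rho$ and all $x \in \MM$,
\begin{equation}\label{Eq:closed}
x + u_\rho \in Y \ \text{ and } \ x + z_\rho \in Y
\quad\text{imply}\quad x + \ell_\rho \in Y .
\end{equation}
Closedness is preserved by intersections and by the maps
$Y \mapsto \{ v \mid v+u \in Y \}$. Therefore, as usual in phase semantics, the
closed sets form a commutative unital quantale, with
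\begin{gather*}
Y \cdot Y' = \cl(Y+Y'), \qquad Y \vee Y' = \cl(Y \cup Y'), \qquad
Y^+ = \textstyle\bigvee_{n \ge 1} Y^n, \\
Y \BS Y' = Y' \SL Y = \{ x \mid x+Y \subseteq Y' \},
\end{gather*}
and $\cl(Y) \cdot \cl(Y') = \cl(Y+Y')$ for arbitrary sets $Y, Y'$. The calculus
$\Lv$ is sound for this algebra.

\begin{lemma}\label{Lm:trop}
All tropical rules hold in the algebra of closed sets.
\end{lemma}

\begin{proof}
Let $w_0 \le w_1 \vee \dots \vee w_r$ be tropical, and let $n_{i,x}$ be the number
of occurrences of $x$ in $w_i$. By homogeneity and continuity, the defining
condition holds for all non-negative real weights. By the minimax theorem there
are $\lambda_1, \dots, \lambda_r \ge 0$ with sum 1 such that
$\sum_i \lambda_i n_{i,x} \ge n_{0,x}$ for all $x$.

Let closed sets $Y_x$ be given. The value of $w_0$ is the closure of the set of
vectors $v = \sum_x \sum_{l=1}^{n_{0,x}} v_{x,l}$ with $v_{x,l} \in Y_x$. Fix such
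a $v$. Choose $i$ with probability $\lambda_i$ and, independently, choose each
$l(x)$ uniformly from $\{1, \dots, n_{0,x}\}$. The vector
$\sum_x n_{i,x} v_{x,l(x)}$ lies in the value of $w_i$, its support is contained
in that of $v$, and its expectation is at least $v$. So $v$ is dominated by
elements of the value of $w_1 \vee \dots \vee w_r$, and therefore belongs to it.
\qed
\end{proof}

\begin{lemma}\label{Lm:neg}
If $\Mf$ halts, then~(\ref{Eq:seq}) is not derivable in $\Lv + \Trop$.
\end{lemma}

\begin{proof}
A single 0--1 vector forms a closed set. Put $\val{p} = \{0\}$, and
$\val{x} = \{x\}$ for letters and signals $x$. Then $\val{W} = \{0\}$.

We claim that the value of $[\ell]$ is $\{\ell\}$, and argue by induction along
the definition of blocks. If $[u_\rho]$ has the value $\{u_\rho\}$, then
$$
\val{F_\rho} = \{ u_\rho, z_\rho, \ell_\rho \}.
$$
Indeed, this set is convex by~(C2), and the premises of~(\ref{Eq:closed}) hold
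in it only for the command $\rho$ and $x=0$. Since $\ell_\rho$ does not occur in
$u_\rho$, we get $\val{I_\rho} = \{0\}$. Hence $\val{O(I_\rho)} = \{0\}$, which
proves the claim.

Next, let $D$ be a set of letters and $c \notin D$. If $\val{A} = \NN^D$, then
$\val{A^+ \cdot c^+} = \NN^{D \cup \{c\}} + c$, because this set is convex and
involves no signals. So $\val{A \sqcup c} = \NN^{D \cup \{c\}}$. Thus
$\val{G_0} = \NN d$, and $\val{G_\rho}$ consists of all sums of blanks and
counters not forbidden by $\rho$.

Take the invariant from Lemma~\ref{Lm:inv}. Let $S$ consist of the following
vectors, where $k \ge 0$ and $v$ involves only counters:
\begin{itemize}
\item $q + v + kd$, where $v \in S_q$;
\item $q + q' + v + kd$, where $\Gc$ has a transition from $q$ to $q'$ and
$v \in S_q$;
\item $z_\rho + q_\rho + v + kd$, where $v$ does not involve a counter forbidden
by $\rho$.
\end{itemize}
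In the second item the pair $\{q,q'\}$ determines $q$, as $\Gc$ has no cycles of
length 1 or 2. Each state and each signal occurs at most once in an element of
$S$. So convexity of $S$ follows from~(C2) and the convexity of the sets $S_q$.

Let us check~(\ref{Eq:closed}) for a command $\rho$ of a transition $(q,o,q')$.
The premise $x + z_\rho \in S$ means that $x = q_\rho + v + kd$, where $v$ does
not involve a forbidden counter. For the first command $q_\rho = q'$, and there
are three cases.
\begin{itemize}
\item If $o = c{+}$, the other premise gives $v \in S_q$. So $v+c \in S_{q'}$ and
$x+c \in S$.
\item If $o = c{-}$, it gives $v+c \in S_q$. So $v \in S_{q'}$ and $x+d \in S$.
\item Otherwise it gives $v \in S_q$, and $o$ is enabled at $v$. So
$v \in S_{q'}$ and $x+d \in S$.
\end{itemize}
For the second command $q_\rho = q$. The other premise gives $v \in S_q$, so
$x+q' \in S$.

Thus $S$ is closed. Since $0 \in S_{\qin}$, the value of $H$ is the closure of a
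subset of $S$, and so $\val{H} \subseteq S$. The value of the antecedent
of~(\ref{Eq:seq}) contains $\qout + nf + 35nd$ for all $n \ge 1$, and for large
$n$ this vector is not in $S$. It remains to apply Lemma~\ref{Lm:trop}. \qed
\end{proof}

Lemmas~\ref{Lm:pos} and~\ref{Lm:neg} together give the lower bound.

\begin{theorem}\label{Th:pi}
Every set of sequents between $\Lv$ and $\Lv + \Trop$ is $\Pi_1^0$-hard.
\end{theorem}

\section{The Inductive Calculi}\label{S:ind}

For the inductive variant we use effective inseparability, following
Kuznetsov~\cite{K21act}. What has to be shown is that, for an accepting machine,
the infinitely many derivations of Lemma~\ref{Lm:pos} can be replaced by one.

\begin{lemma}\label{Lm:acc}
If $\Mf$ accepts, then $\ACT$ derives~(\ref{Eq:seq}).
\end{lemma}

\begin{proof}
We first find two loops in $\Gc$. When $y$ is large, a round can leave the
simulation by M6 instead of M5, and then it does not test $y$. Let $\sigma_y$
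consist of two such rounds. It leads from $(\res_0, Ky)$ to $(\res_0, (K+2)y)$.
We take the least $K$ for which it can be executed, so that $y=0$ at some moment.
Choose $D \ge \max(K, |\sigma_y|)$, and put $\pi = 2(D+1)$, $N = \theta(D)$ and
$i = D \bmod 2$. Let $\sigma_f$ consist of M12 followed by $D$ uses of M10, all
this done twice. This run has length $5\pi$ and leads from $(\out_i, Dt_i + 2y)$
to $(\out_i, Dt_i + \pi f)$. At some moment in it $t_i = 0$.

Put $B = X^\pi$, $P_f = [\out_i] \cdot [t_i]^D$ and $P_y = [\res_0] \cdot [y]^K$.
Let $Z$ be the disjunction of those $H_\rho$ for which $\rho$ does not forbid
$y$. No command forbids $f$. So, if $A$ is built from $W$, $[d]$, $[f]$ and $[y]$
by product and iteration, then $A, Z \to Z$ and $Z, A \to Z$ are derivable.

Undo $\sigma_f$ in $P_f, B$. All blocks $[f]$ disappear. So do all the old blocks
$[t_i]$, because $t_i$ passes through zero. The state and clock blocks present at
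the end are therefore new, and we place them on the last $D+1$ blanks. This gives
$$
P_f, B \to B' \cdot P_f \vee Z ,
$$
where $B'$ is a product of two blocks $[y]$, at least $30\pi$ blanks, and copies
of $W$. Undoing $\sigma_y$ in the same way, we get
$P_y, B' \to B'' \cdot P_y \vee Z$, where $B''$ is a product of blanks and copies
of $W$.

Let $E = (B')^+ \cdot P_f \vee Z$. Then $P_f, B \to E$ and $E, B \to E$. Applying
(ind) with $C = P_f \BS E$, and arguing likewise for $P_y$, we obtain
\begin{equation}\label{Eq:pass}
P_f, B^+ \to (B')^+ \cdot P_f \vee Z, \qquad
P_y, (B')^+ \to (B'')^+ \cdot P_y \vee Z .
\end{equation}

Now let $n \ge N$. The run constructed in Lemma~\ref{Lm:run} passes through
$(\res_0, Ty)$ with $T \ge D$, at the end of its last round, and then through
$(\out_i, Dt_i + (n-N)f)$. Split it at these points as
$\sigma_1 \sigma_2 \sigma_3$. Only $\sigma_1$ tests $y$. We transform
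$[\qout], X^n, B^+$ in five steps, using only the blanks of $X^n$ to undo the
three runs.
\begin{enumerate}
\item Undo $\sigma_3$, erasing the last $N$ blocks $[f]$ of $X^n$ and placing the
final state and clock blocks on its last blanks. We get $\Gamma, P_f, B^+$, where
$\Gamma$ consists of blanks, blocks $[f]$ and copies of $W$.
\item Pass to $\Gamma, (B')^+, P_f$ by~(\ref{Eq:pass}).
\item Undo $\sigma_2$. This erases $P_f$ and the remaining blocks $[f]$, and it
creates $[\res_0]$ and $T \ge K$ blocks $[y]$. Place $[\res_0]$ and $K$ of these
blocks on the last blanks of $\Gamma$. We get $\Gamma', P_y, (B')^+, W$, where
$\Gamma'$ consists of blanks, blocks $[y]$ and copies of $W$.
\item Pass to $\Gamma', (B'')^+, P_y$ by~(\ref{Eq:pass}).
\item Undo $\sigma_1$. This is allowed, since $(B'')^+$ is inert for all commands.
The result derives $G_0 \cdot \qin \cdot G_0$.
\end{enumerate}
In every other case arising in these steps, the whole sequence derives some
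$H_\rho$ or $Z$. Hence $[\qout], X^n, B^+ \to H$ for each $n \ge N$. The mirror
image of (ind) gives
$$
X^+ \to \bigvee_{1 \le n < N+\pi} X^n \ \vee \bigvee_{N \le n < N+\pi} X^n \cdot B^+ .
$$
The disjuncts $X^n$ are covered by Lemma~\ref{Lm:pos}, so~(\ref{Eq:seq}) follows
by cut. \qed
\end{proof}

\begin{theorem}\label{Th:sigma}
Every set of sequents between $\ACT$ and $\Lv + \Trop$ is undecidable. If it is
r.e., then it is $\Sigma_1^0$-complete.
\end{theorem}

\begin{proof}
Consider the machines whose sequent~(\ref{Eq:seq}) belongs to the given set. By
Lemmas~\ref{Lm:acc} and~\ref{Lm:neg}, they include all accepting machines and no
halting ones. These two classes are effectively inseparable. Hence a separating
set is undecidable, and an r.e.\ separating set is creative and so
$\Sigma_1^0$-complete by Myhill's theorem (see~\cite{Rogers67,K21act}). \qed
\end{proof}

\begin{proof}[of Theorem~\ref{Th:main}, part 2]
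Only strictness remains to be shown. The machines whose sequent is derivable in
$\ACT + \Trop$ form an r.e.\ set of non-halting machines. So some non-halting
machine is missing from it. Its sequent is derivable in $\Lv$, but not in
$\ACT + R$ for any $R \subseteq \Trop$. \qed
\end{proof}

Our model is a unital quantale, so it also interprets additive conjunction, the
constants and Kleene star, and it does not need Lambek's restriction. Thus
Theorem~\ref{Th:main} holds, with the same proof, for full action logic and
infinitary action logic, where $A^+ = A \cdot A^*$. In that setting
$w_1, \dots, w_r$ may be empty, and the finite disjunction in part~1 becomes
$A^* = 1 \vee A \vee \dots \vee A^N$.

\section{The Calculi without Disjunction}\label{S:pure}

In this section sequents are in the language of $\Lw$. For a knotted rule
$x^k \le x^m$ with $k>m$, the first $k-1$ premises of the $\omega$-rule imply all
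the others, so the calculus is r.e. The next theorem covers all knotted rules
with $k<m$ except contraction. The lower bound of~\cite{K17} is the bottom
endpoint of its interval.

\begin{theorem}\label{Th:pure}
Let $1 \le k < m$ and $m \ge 3$. Every set of sequents between $\Lw$ and
$\Lw + (x^k \le x^m)$ is $\Pi_1^0$-hard.
\end{theorem}

\begin{proof}
In~(\ref{Eq:seq}), disjunction occurs only in the types $F_\rho$ and on the top
level of $H$. We remove it from both places.

{\em The sequent.} Put $e = m-k$. Call $j \ge 0$ {\em good} if $e \ge 2$ and $e$
divides $j$, or if $e=1$ and $j \ge 2$. Take new variables
$z, r, l_\rho, \sharp, h$. If $e \ge 2$, let $P = (z^e)^+$, and call the types
$z^i$ and $z^i \cdot P$ with $0<i<e$ {\em bad patterns}. If $e=1$, let
$P = z \cdot z^+$, and let $z$ be the only bad pattern. For $j \ge 1$, the
sequence $z^j$ derives $P$ if $j$ is good, and a bad pattern otherwise. Redefine
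$$
F_\rho = l_\rho \cdot z^+ \cdot r \cdot
O\bigl( (l_\rho \cdot P \cdot r \cdot W) \BS [u_\rho] \bigr),
$$
and change the blocks and $X$ accordingly. In~(\ref{Eq:block}) and in $H$, replace
$z_\rho$ by the disjunction of the types $l_\rho \cdot P' \cdot r$ over all bad
patterns $P'$. By the $\omega$-rule, the new sequents~(\ref{Eq:block}) are
derivable in $\Lv$. Hence Lemmas~\ref{Lm:undo} and~\ref{Lm:pos} still hold, with
$\Lv$ in place of $\ACT$.

By distributivity, the new $H$ is equivalent to $E_1 \vee \dots \vee E_s$, where
the $E_i$ do not contain $\vee$. Put
$C_i = (W \BS h) \SL (W \cdot \sharp \cdot E_i)$, and consider
\begin{equation}\label{Eq:pure}
W, O(C_1), \dots, O(C_s), W, \sharp, [\qout], X^+ \to h .
\end{equation}
For each $i$ we derive $W, O(C_1), \dots, O(C_s), W, \sharp, E_i \to h$ by using
the optional type $C_i$ only. So, if $\Mf$ does not halt, then~(\ref{Eq:pure}) is
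derivable in $\Lv$, and by conservativity in $\Lw$.

{\em The model.} Now let $\Mf$ halt. We use words over the letters and the
symbols $l_\rho, z, r, \sharp$. A {\em unit} is a letter or a word $l_\rho z^j r$
with $j \ge 0$. Let $\Lc$ be the set of concatenations of units. Note that
\begin{equation}\label{Eq:code}
\text{if $x \in \Lc$ is non-empty and $\alpha x \beta \in \Lc$, then
$\alpha, \beta \in \Lc$.}
\end{equation}
Define a surjective homomorphism $\varphi \colon \Lc \to \MM$. It fixes the
letters, and it sends $l_\rho z^j r$ to $u_\rho$ if $j$ is good and to $z_\rho$
otherwise. For $Y \subseteq \MM$ put $\widehat{Y} = \varphi^{-1}(Y)$, and write
$\widehat{0}$ for $\varphi^{-1}\{0\}$. Some commands have $u_\rho = \varepsilon$,
so $\widehat{Y}$ contains a non-empty word whenever $Y \ne \varnothing$.

Call a closed set $Y \subseteq \MM$ {\em tame} if no state or signal occurs twice
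in any of its elements. The {\em basic} languages are $\widehat{Y}$ for tame $Y$,
and the language $S^\sharp = \widehat{0}\,\sharp\,\widehat{S}$, where $S$ is the
set from Lemma~\ref{Lm:neg}. A language is {\em closed} if it is an intersection
of languages $\{ x \mid \alpha x \beta \in B \}$ with $B$ basic. The closed
languages form a quantale, now a non-commutative one, and $\Lw$ is sound for it.

Suppose that $U \subseteq \Lc$ contains a non-empty word and that
$Y = \cl \varphi(U)$ is tame. Then the closure of $U$ is $\widehat{Y}$. Indeed, let
$\alpha U \beta \subseteq \widehat{Y'}$. By~(\ref{Eq:code}),
$\varphi(\alpha\beta) + \varphi(U) \subseteq Y'$. Hence
$\varphi(\alpha\beta) + Y \subseteq Y'$, that is,
$\alpha \widehat{Y} \beta \subseteq \widehat{Y'}$. The case of $S^\sharp$ reduces
to that of $\widehat{0}$ or $\widehat{S}$, depending on whether $\sharp$ lies in
$\beta$ or in $\alpha$. It follows that, on non-empty tame sets, the map
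$Y \mapsto \widehat{Y}$ preserves products and iterations whose values are tame.
By~(\ref{Eq:code}) it also preserves both divisions.

Interpret $p$ by $\widehat{0}$, a letter $\ell$ by $\varphi^{-1}\{\ell\}$, and $h$
by $S^\sharp$. Interpret each of $l_\rho, z, r, \sharp$ by the closure of the
corresponding one-symbol word. The types $l_\rho \cdot z^+ \cdot r$,
$l_\rho \cdot P \cdot r$ and $l_\rho \cdot P' \cdot r$ then denote the preimages of
$\{u_\rho, z_\rho, \ell_\rho\}$, $\{u_\rho\}$ and $\{z_\rho\}$, respectively. By
induction along the definition of blocks, the optional factor of $F_\rho$ denotes
$\widehat{0}$, and $F_\rho$ and $[\ell]$ denote the preimages of their values in
Lemma~\ref{Lm:neg}. The same holds for $G_0$ and $G_\rho$. Hence
$\varnothing \ne \val{E_i} \subseteq \widehat{S}$, and therefore
$\val{C_i} = \val{O(C_i)} = \widehat{0}$. The value of the antecedent
of~(\ref{Eq:pure}) contains all words $\sharp\,\qout (f d^{35})^n$ with
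$n \ge 1$. For large $n$ they are not in $S^\sharp$, so~(\ref{Eq:pure}) is false.

{\em The knotted rule.} It suffices to prove the following for basic $B$. If
$\alpha v_{i_1} \dots v_{i_m} \beta \in B$ for all
$i_1, \dots, i_m \in \{1, \dots, k\}$, then the word
$w = \alpha v_1 \dots v_k \beta$ is in $B$. No $v_i$ contains $\sharp$, so we may
assume that $B = \widehat{Y}$ with $Y$ tame. Since all words $\alpha v_i^m \beta$
are in $\Lc$, there are three cases.
\begin{enumerate}
\item $\alpha \in \Lc$. Then $\beta$ and all $v_i$ are in $\Lc$, and $\varphi(w)$
is dominated by the vectors $\varphi(\alpha v_i^m \beta)$, with weights $1/k$.
\item $\alpha$ ends inside a unit, and all $v_i$ are powers of $z$. Let $v_i$ be
the shortest one. Passing from $w$ to $\alpha v_1 \dots v_k v_i^e \beta$ does not
change whether the exponent in this unit is good. For $e \ge 2$ this is clear.
For $e=1$ we have $k \ge 2$, so either $v_i$ is empty or the exponent is already
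at least 2. Thus $\varphi(w) \in Y$.
\item $\alpha$ ends inside a unit, and some $v_i$ has the form
$z^j r\, x\, l_\rho z^{j'}$ with $x \in \Lc$. Then $v_i^m$ contains the unit
$l_\rho z^{j'+j} r$ at least $m-1 \ge 2$ times. The image of this unit is 0 or
involves a state or a signal, so by tameness it is 0. Replacing $v_i$ by
$v_i^{e+1}$ in $w$ therefore gives a word of $B$ whose image is
$\varphi(w) + e\varphi(x)$. As $\varphi(x) \le \varphi(w)$, this vector dominates
$\varphi(w)$.
\end{enumerate}
In each case $w \in B$. So~(\ref{Eq:pure}) is not derivable in
$\Lw + (x^k \le x^m)$. \qed
\end{proof}

One might hope that Theorem~\ref{Th:main} holds without disjunction for all
tropical rules. It does not.

\begin{theorem}\label{Th:dec}
The calculus $\Lw + \{ xy \le yx,\ x \le x^2 \}$ is decidable.
\end{theorem}

The proof is given in the Appendix. By Theorem~\ref{Th:pi}, adding $\vee$ makes
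this calculus $\Pi_1^0$-hard.

\section{Further Work and Open Questions}

We end with the questions that our results leave open.
\begin{enumerate}
\item For the infinitary calculi, Theorem~\ref{Th:main} gives only a lower bound.
The usual $\Pi_1^0$ upper bound~\cite{Palka07,K23comm} relies on decidable proof
search in the absence of the $\omega$-rule, which fails for many tropical rules.
What is the exact complexity in those cases?
\item Without disjunction our classification is incomplete. We do not know
whether $\Lw$ remains $\Pi_1^0$-hard with exchange alone, or with contraction
alone. The proof of Theorem~\ref{Th:pure} needs the copies of $z$ to stay between
their delimiters, and it needs $z$ to be distinguishable from its higher powers.
\item The algorithm for Theorem~\ref{Th:dec} terminates by Dickson's lemma. The
implicational fragment without iteration is 2-EXPTIME-complete~\cite{Schmitz16}.
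Does iteration increase the complexity?
\end{enumerate}

\section*{Appendix: Exchange and Contraction without Disjunction}

We prove Theorem~\ref{Th:dec}. Following Schmitz~\cite{Schmitz16}, we view
derivability as coverability in a branching vector addition system, and we
compute the coverable sequents by Karp--Miller trees~\cite{VG05}. The new point is
that the $\omega$-rule becomes an ordinary rule on vectors with infinite entries.

Antecedents are now non-empty multisets. Let $\mathbf{C}$ be the cut-free calculus
with the axioms, the Lambek rules, contraction, the $\omega$-rule, and the rules
$$
\infer{\Pi \to A^+}{\Pi \to A} \qquad\qquad
\infer{\Pi_1, \Pi_2 \to A^+}{\Pi_1 \to A^+ & \Pi_2 \to A^+}
$$

\begin{lemma}
The calculi $\mathbf{C}$ and $\Lw + \{ xy \le yx,\ x \le x^2 \}$ derive the same
sequents.
\end{lemma}

\begin{proof}
The rules of $\mathbf{C}$ are derivable in the second calculus. For the converse
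we use Okada's argument~\cite{Okada99}. Call a set of non-empty multisets closed
if it is an intersection of sets
$\{ \Pi \mid \mathbf{C} \text{ derives } \Gamma, \Pi \to C \}$. The closed sets
form a complete commutative residuated semigroup with $Y \subseteq Y \cdot Y$, so
the second calculus is sound for them. Let
${\downarrow}A = \{ \Pi \mid \mathbf{C} \text{ derives } \Pi \to A \}$, and
interpret each variable $p$ by ${\downarrow}p$. By induction on $A$ we get
$A \in \val{A} \subseteq {\downarrow}A$, using the left rules for membership and
the right rules for inclusion. In the case of $A^+$, the set $\val{A^+}$ contains
all multisets $A^n$, and so it contains $A^+$ by the $\omega$-rule. Hence every
true sequent is derivable in $\mathbf{C}$. \qed
\end{proof}

Fix a goal sequent, and let $F$ be the set of its subtypes. Only types from $F$
occur in its derivations in $\mathbf{C}$, so antecedents are vectors in $\NN^F$.
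Each finitary rule other than contraction has one or two premises
$\Gamma_i + \alpha_i \to C_i$ and the conclusion $\sum \Gamma_i + \beta \to C$.
Here the $\Gamma_i$ are arbitrary, subject only to all antecedents being
non-empty, and there are finitely many possibilities for the data
$\alpha_i, \beta, C_i, C$. We regard the $\omega$-rule as a one-premise rule of
this form, with $\alpha_1 = \omega A$ and $\beta = A^+$.

A {\em pattern} is a triple $(U,v,C)$, where $v \in (\NN \cup \{\omega\})^F$,
$C \in F$, and $\varnothing \ne U \subseteq \supp v$. Its {\em instances} are the
sequents $\Gamma \to C$ with $\Gamma \le v$ and $U \subseteq \supp \Gamma$. A
pattern is {\em sound} if all its instances are derivable. The axiom patterns
$(\{A\}, A, A)$ are sound. A rule {\em applies} to patterns $(U_i, v_i, C_i)$ if
$\alpha_i \le v_i$. Its {\em results} are the patterns $(U,v,C)$ with
$$
v = \textstyle\sum (v_i - \alpha_i) + \beta, \qquad
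U \supseteq \supp\beta \cup \bigcup (U_i \setminus \supp\alpha_i),
$$
where $\omega - n = \omega - \omega = \omega$. In particular, infinite entries are
never lost.

The results of sound patterns are sound. To see this, take an instance
$\Gamma \to C$ of a result, and put $\Gamma_i = \min(v_i - \alpha_i, \Gamma)$. The
premises $\Gamma_i + \alpha_i \to C_i$ are instances of the given patterns. For the
$\omega$-rule, this holds for all premises $\Gamma_1 + nA \to C$. The vector
$\sum \Gamma_i + \beta$ is at least $\Gamma$ and has the same support, so
$\Gamma \to C$ follows by contraction.

We build finite trees of patterns, starting from the axiom patterns. Given one or
two trees, take a result $(U, v^0, C)$ of a rule applied to their roots. For each
node $(U,v',C)$ of these trees with $v' \le v^0$, replace by $\omega$ the entries
of $v^0$ at which $v' < v^0$. The pattern $(U,v,C)$ so obtained is the root of a
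new tree, whose immediate subtrees are the given ones. Call a tree {\em reduced}
if no pattern occurs twice on a branch. Let $\Kc$ be the set of root patterns of
reduced trees.

\begin{lemma}
The set $\Kc$ is finite and computable, and its patterns are sound.
\end{lemma}

\begin{proof}
There are finitely many trees of each height. If there were infinitely many
reduced trees, K\"onig's lemma would give an infinite sequence of them, each an
immediate subtree of the next. The sets of infinite entries of their roots grow,
so they are eventually constant. After that point, Dickson's lemma gives an
earlier root $(U,v',C)$ and a later root $(U,v,C)$ with $v' \le v$. No new
$\omega$ was introduced at the later root, so $v' = v$. This contradicts
reducedness. Hence $\Kc$ is finite. We compute it by listing the reduced trees by
height, until some height has none.

For soundness, write $\nu + u$ for the pattern $\nu$ with
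$u \in (\NN \cup \{\omega\})^F$ added to its vector. We prove by induction on a
tree that its root is sound, and that soundness of $\nu + u$, for any node $\nu$,
implies soundness of the root plus $u$. Let $\nu^0 = (U,v^0,C)$ be the result from
which the root was obtained. Rule applications commute with adding $u$ to one
premise. So, by the induction hypothesis, both claims hold with $\nu^0$ in place
of the root, for all nodes $\nu$ of the immediate subtrees.

Let $\nu = (U,v',C)$ be such a node with $v' \le v^0$, and write
$v^0 = v' + \delta$. If $\nu^0 + u = \nu + \delta + u$ is sound, then so is
$\nu^0 + \delta + u$. Repeating this, we see that $\nu^0 + n\delta + u$ is sound
for all $n$. Since instances are finite, $\nu^0 + \omega\delta + u$ is sound as
well. Doing this for all such nodes in turn proves both claims for the root. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{Th:dec}]
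We claim that for every derivable sequent $\Gamma \to C$ over $F$ there is a
pattern $(\supp\Gamma, v, C) \in \Kc$ with $\Gamma \le v$. First note that for
every result $(U,v^0,C)$ of patterns from $\Kc$ there is a pattern
$(U,v,C) \in \Kc$ with $v \ge v^0$. Indeed, the new tree is either reduced, or its
root repeats the root of a reduced subtree.

Now argue by induction on a derivation in $\mathbf{C}$. Axioms are covered by the
axiom patterns. For contraction, keep the pattern of the premise. For the other
finitary rules, apply the rule to the patterns of the premises, with
$U = \supp\Gamma$. For the $\omega$-rule, all premises $\Gamma_1 + nA \to C$ have
the same support. Since $\Kc$ is finite, one pattern covers infinitely many of
them. Its entry at $A$ is then $\omega$, so the rule applies to it. This proves
the claim.

Thus the goal sequent is derivable if and only if it is an instance of a pattern
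in $\Kc$, and this is decidable. \qed
\end{proof}

\end{document}
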